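\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Conormal derivative problem for the Stokes system]
{A short proof of the $L_q$-solvability of the conormal derivative
problem for the stationary Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Choi, Dong, and Kim:
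on a bounded Reifenberg flat domain, the conormal derivative problem for the
stationary Stokes system with partially BMO coefficients is uniquely solvable
in $W^1_q\times L_q$, $1<q<\infty$.
The error made in freezing the coefficients and flattening the boundary is
measured in $L_{4/3}$ instead of $L_2$.
A level set argument with a truncated weight then takes the energy solution
directly to $L_q$, without a reverse H\"older inequality.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the boundary value problem
\begin{equation}\label{eq:problem}
\left\{
\begin{aligned}
\Div u&=g &&\text{in }\Omega,\\
D_\alpha(A^{\alpha\beta}D_\beta u)+\nabla p&=f+D_\alpha f^\alpha
 &&\text{in }\Omega,\\
A^{\alpha\beta}D_\beta u\,n_\alpha+np&=f^\alpha n_\alpha
 &&\text{on }\partial\Omega
\end{aligned}
\right.
\end{equation}
for a velocity $u$ and a pressure $p$.
Here $\Omega\subset\bR^d$, $d\ge2$, is a bounded Reifenberg flat domain and
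$n$ stands for the outer normal.
The matrices $A^{\alpha\beta}$ are strongly elliptic and partially BMO: on
every small ball they are close in the mean to functions of a single
coordinate, which may change from ball to ball.

For conormal problems on Reifenberg flat domains, $L_q$-estimates were proved
by Byun--Wang \cite{BW} for scalar equations with small BMO coefficients, and
by Dong--Kim \cite{DK12} for elliptic systems with partially BMO coefficients.
Dong--Kim \cite{DKa,DKb} also treated the Dirichlet problem for the Stokes
system with such coefficients.
The unique solvability of \eqref{eq:problem}, Theorem \ref{thm:main} below,
is due to Choi--Dong--Kim \cite{CDK}.

The main difficulty is that the energy solution is not known beforehand to
have any integrability beyond $L_2$.
In \cite{CDK} it is compared in $L_2$ with the solution of a flat problem with
coefficients $A_0(x_1)$.
The error $(A-A_0)Du$ is small in $L_2$ only if $Du$ is controlled in
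$L_{2+\varepsilon}$.
That control comes from a reverse H\"older inequality, which rests on
Caccioppoli estimates, Gehring's lemma, and a local Sobolev--Poincar\'e
inequality proved by constructing curves in $\Omega$.
For elliptic systems, Dong--Li \cite[Proposition 3.1]{DL} make the comparison
at arbitrary exponents and deduce an a priori estimate.
To pass from that estimate to solvability, they again use a local
Sobolev--Poincar\'e inequality and Gehring's lemma
\cite[Remark 2.4]{DL}.

Our purpose is to show that this whole step can be omitted.
We keep both exponents of the comparison \emph{below} $2$: the error is
estimated in $L_{4/3}$ by the $L_{3/2}$ average of $(Du,p)$.
Since $3/2<2$, the resulting level set inequality can be integrated against a
weight that grows only linearly at infinity, and all integrals are finite for
the energy solution.
This yields the $L_q$ integrability and the $L_q$-estimate at once
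(Lemma \ref{lem:level}).
The price is an $L_{4/3}$ bound for the flat problem, and that follows in a few
lines from the same lemma and duality.

A second saving comes from solving the $L_2$ problem on arbitrary domains,
modulo constants.
One lemma then provides the energy solution, the comparison functions, and the
tangential derivative estimates, pressure included.
We need no Caccioppoli inequality and no solution of the divergence equation
with boundary conditions.
No Sobolev inequality on $\Omega$ enters the estimate of $(Du,p)$ in terms of
$(f^\alpha,g)$.

The individual techniques are not new.
The level set method goes back to Caffarelli--Peral \cite{CP}; see also Shen
\cite{Shen05,Shen20}.
We use it with stopping radii and truncation, in the manner of
Acerbi--Mingione \cite{AM}.
Perturbing at a lower exponent by H\"older's inequality is familiar from
Krylov \cite{Kr}, and the comparison closest to ours is the one in \cite{DL}.
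The reflection of test functions is from \cite[Lemma 4.2]{DK12} and is also
used in \cite{CDK}.
Bounding the gradient through tangential derivatives and the normal stress is
the method of \cite{CKV,DKa,CDK}.
What we add is the arrangement that makes higher integrability unnecessary.
No result of these papers is used in the proof.

Section \ref{S2} contains the notation and the theorem.
The $L_2$ theory and the level set lemma are in Section \ref{S3}, the flat
problem is studied in Section \ref{S4}, and the theorem is proved in
Section \ref{S5}.
For completeness, the Appendix proves two known facts about $W^1_q(\Omega)$
that are needed only in the last step.

\section{Main result}\label{S2}

We write $x=(x_1,x')$ and $\Omega_r(x)=\Omega\cap B_r(x)$.
Balls in $\bR^{d-1}$ are denoted by $B'_r$, and $cB$ is the ball concentric
with $B$ and $c$ times as large.
The mean of $h$ over a set $E$ is $(h)_E$, and $\tilde L_q(\Omega)$,
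$\tilde W^1_q(\Omega)$ consist of the functions in $L_q(\Omega)$,
$W^1_q(\Omega)$ with mean zero.
Gradients, pressures, and data are extended by zero outside the set on which
they are given. With this convention,
\[
\|h\|_r=\|h\|_{L_r(\bR^d)},\qquad
[h]_{r,B}=\Big(\fint_B|h|^r\,dx\Big)^{1/r}.
\]
As usual, $q'=q/(q-1)$, and $\cM$ is the Hardy--Littlewood maximal operator.

Let $Du$ and $F$ be the matrices with columns $D_\alpha u$ and $f^\alpha$.
For a matrix $\xi$ with columns $\xi_\beta$, let $A\xi$ be the matrix with
columns $A^{\alpha\beta}\xi_\beta$, and put
$\xi:\zeta=\xi_\alpha\cdot\zeta_\alpha$.
The coefficients are measurable on $\bR^d$, and for some $\delta\in(0,1]$,
\begin{equation}\label{eq:ell}
|A^{\alpha\beta}|\le\delta^{-1},\qquad A\xi:\xi\ge\delta|\xi|^2.
\end{equation}
We use the first condition only in the form $|A\xi|\le d^2\delta^{-1}|\xi|$.
In this form, \eqref{eq:ell} is preserved by averaging, by passing to the
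adjoint $A^*$, and by orthogonal changes of coordinates applied to both $x$
and $u$.
A pair $(u,p)\in W^1_q(\Omega)^d\times L_q(\Omega)$ solves
\eqref{eq:problem} if $\Div u=g$ and
\begin{equation}\label{eq:weak}
\int_\Omega(ADu+pI-F):D\phi\,dx=-\int_\Omega f\cdot\phi\,dx
\quad\text{for all }\phi\in W^1_{q'}(\Omega)^d.
\end{equation}

\begin{assumption}[$\gamma$]\label{ass}
There is $R_0\in(0,1]$ with the following property.
Let $R\in(0,R_0]$, and let either $B_R(x_0)\subset\Omega$ or
$x_0\in\partial\Omega$.
Then there are orthogonal coordinates with origin $x_0$ in which
\begin{equation}\label{eq:osc}
\fint_{B_R}|A^{\alpha\beta}(x)-A_0^{\alpha\beta}(x_1)|\,dx\le\gamma,
\qquad A_0(x_1):=\fint_{B'_R}A(x_1,y')\,dy',
\end{equation}
and, in the case $x_0\in\partial\Omega$,
\begin{equation}\label{eq:flat}
B_R\cap\{x_1>\gamma R\}\subset\Omega\cap B_R\subset\{x_1>-\gamma R\}.
\end{equation}
\end{assumption}

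Transforming the components of $A$ along with the coordinates changes the
left-hand side of \eqref{eq:osc} at most by a factor $N(d)$, which plays no
role below.

\begin{theorem}[Choi--Dong--Kim \cite{CDK}]\label{thm:main}
Let $q,q_1\in(1,\infty)$ with $q_1\ge qd/(q+d)$.
There is $\gamma=\gamma(d,\delta,q)\in(0,1/48]$ for which the following is
true.
Suppose that $\Omega$ is a domain of diameter at most $K$ and that
Assumption \ref{ass} $(\gamma)$ holds.
Then for all $f\in\tilde L_{q_1}(\Omega)^d$, $f^\alpha\in L_q(\Omega)^d$, and
$g\in L_q(\Omega)$, problem \eqref{eq:problem} has exactly one solution
$(u,p)\in\tilde W^1_q(\Omega)^d\times L_q(\Omega)$, and
\begin{equation}\label{eq:main}
\|Du\|_q+\|p\|_q\le N\|f\|_{q_1}+\tilde N\big(\|f^\alpha\|_q+\|g\|_q\big)
\end{equation}
with $N=N(d,\delta,q,q_1,R_0,K)$ and $\tilde N=\tilde N(d,\delta,q,R_0,K)$.
\end{theorem}

\section{Auxiliary results}\label{S3}

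We use the Poincar\'e inequality on a bounded convex open set $C$
(see \cite[Lemma 7.16]{GT}): if $1\le t<\infty$,
$\phi\in W^1_{t,\mathrm{loc}}(C)$, and $D\phi\in L_t(C)$, then
$\phi\in L_t(C)$ and
\begin{equation}\label{eq:convex}
\|\phi-(\phi)_C\|_{L_t(C)}
\le N(d)\,|C|^{-1}(\operatorname{diam}C)^{d+1}\|D\phi\|_{L_t(C)}.
\end{equation}

\subsection{Solvability in $L_2$}

For any domain $\cO\subset\bR^d$, bounded or not, set
\[
X(\cO)=\{u\in W^1_{2,\mathrm{loc}}(\cO)^d:\ Du\in L_2(\cO)\}.
\]
By \eqref{eq:convex} on balls and the connectedness of $\cO$, this is a
Hilbert space modulo constants, with norm $\|Du\|_2$.

\begin{lemma}\label{lem:L2}
For every $\cF=(F,g)\in L_2(\cO)$ there is a pair
$(u,p)\in X(\cO)\times L_2(\cO)$, unique up to adding a constant to $u$, with
\begin{equation}\label{eq:L2}
\Div u=g,\qquad \int_\cO(ADu+pI-F):D\phi\,dx=0
\quad\text{for all }\phi\in X(\cO).
\end{equation}
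The operator $T_{A,\cO}\cF:=(Du,p)$ has norm at most $N(d,\delta)$ on
$L_2(\cO)$, and its adjoint is $T_{A^*,\cO}$.
\end{lemma}

\begin{proof}
For $g\in C_0^\infty(\cO)$, let $Sg$ be the gradient of the Newtonian
potential of $g$, so that $\Div Sg=g$ and $\|DSg\|_{L_2(\bR^d)}=\|g\|_2$.
By density, $S$ extends to a right inverse of $\Div:X(\cO)\to L_2(\cO)$ of
norm at most one.
Let $X_0$ be the kernel of $\Div$.
The Lax--Milgram lemma on $X_0$ gives $u\in Sg+X_0$, with
$\|Du\|_2\le N\|\cF\|_2$, such that
\[
\ell(\phi):=\int_\cO(F-ADu):D\phi\,dx
\]
vanishes on $X_0$.
Thus $\ell(\phi)=\ell(S\Div\phi)$ for all $\phi\in X(\cO)$, and we take for
$p$ the element of $L_2(\cO)$ representing $\ell\circ S$.
For uniqueness, let $\cF=0$ and test first with $u$, then with $Sp$.

Finally, let $(Du',p')=T_{A^*,\cO}(F',g')$.
Testing each system with the solution of the other and subtracting gives
\begin{equation}\label{eq:dual}
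\int_\cO(F':Du+g'p)\,dx=\int_\cO(F:Du'+gp')\,dx,
\end{equation}
which identifies the adjoint.
\end{proof}

\subsection{A level set lemma}

Note that the next lemma assumes only $U\in L_2$.

\begin{lemma}\label{lem:level}
Given $q\in(2,\infty)$ and $\kappa\ge1$, there is
$\varepsilon=\varepsilon(d,q,\kappa)>0$ with the following property.
Let $U\in L_2(\cO)$, $h\in L_q(\cO)$, and $\rho_0>0$.
Suppose that every ball $B$ centered in $\cO$ with radius at most $\rho_0$
satisfies
\begin{equation}\label{eq:hyp}
\fint_B\big(|U|-\kappa[U]_{3/2,8B}\big)_+\,dx
\le\varepsilon[U]_{3/2,8B}+[h]_{2,8B}.
\end{equation}
Then $U\in L_q(\cO)$ and, with $N=N(d,q,\kappa)$,
\[
\|U\|_q\le N\|h\|_q+N\rho_0^{d/q-d/2}\|U\|_2.
\]
\end{lemma}

\begin{proof}
We may assume that $U\ge0$.
Fix $\lambda>\lambda_0:=|B_{\rho_0/5}|^{-1/2}\|U\|_2$.
Let $E$ be the set of Lebesgue points $x\in\cO$ of $U^{3/2}$ at which
$U(x)>2\kappa\lambda$ and $\cM(h^2)(x)\le\varepsilon^2\lambda^2$.
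For $x\in E$, the continuous function $\rho\mapsto[U]_{3/2,B_\rho(x)}$ exceeds
$\lambda$ for small $\rho$ and is at most $\lambda_0$ for $\rho\ge\rho_0/5$.
So there is a largest $\rho$ at which it equals $\lambda$, and this $\rho$ is
less than $\rho_0/5$.
By Vitali's lemma, among these balls there are disjoint ones $B^i$ such that
the balls $5B^i$ cover $E$. By construction,
\[
[U]_{3/2,B^i}=\lambda,\qquad [U]_{3/2,40B^i}\le\lambda,\qquad
[h]_{2,40B^i}\le\varepsilon\lambda.
\]
In \eqref{eq:hyp} with $B=5B^i$, the integrand is at least $\lambda$ on $E$.
Hence $|E\cap5B^i|\le2\varepsilon|5B^i|$.
The set $\{U\le\lambda/2\}$ contributes at most half of
$\int_{B^i}U^{3/2}\,dx=\lambda^{3/2}|B^i|$, so
\[
|B^i|\le2\lambda^{-3/2}\int_{B^i\cap\{U>\lambda/2\}}U^{3/2}\,dx.
\]
Summing over $i$, we find for all $\lambda>\lambda_0$ that
\begin{equation}\label{eq:level}
|\{U>2\kappa\lambda\}|
\le\frac{4\cdot5^d\varepsilon}{\lambda^{3/2}}\int_{\{U>\lambda/2\}}U^{3/2}\,dx
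+|\{\cM(h^2)>\varepsilon^2\lambda^2\}|.
\end{equation}

For $k>0$ put
\[
w(\lambda)=\lambda\min\{\lambda,k\}^{q-2},\qquad
J_k=\int_\cO U\,w(U)\,dx\le k^{q-2}\|U\|_2^2<\infty.
\]
Since $w(\lambda)/\lambda^{q-1}$ is nonincreasing and $w(\lambda)/\lambda$ is
nondecreasing, for $t>0$ we have
\begin{equation}\label{eq:weight}
\int_0^{t/(2\kappa)}w(\lambda)\,d\lambda\ge\frac{t\,w(t)}{q(2\kappa)^q},
\qquad
t^{3/2}\int_0^{2t}\frac{w(\lambda)}{\lambda^{3/2}}\,d\lambda\le2^q\,t\,w(t).
\end{equation}
Integrate $|\{U>2\kappa\lambda\}|\,w(\lambda)$ over $\lambda>0$.
Use \eqref{eq:level} for $\lambda>\lambda_0$, and
$w(\lambda)\le\lambda_0^{q-2}\lambda$ for $\lambda\le\lambda_0$.
By Fubini's theorem and \eqref{eq:weight},
\[
\frac{J_k}{q(2\kappa)^q}\le2^{q+2}5^d\varepsilon J_k
+\varepsilon^{-q}\|\cM(h^2)\|_{q/2}^{q/2}+\lambda_0^{q-2}\|U\|_2^2.
\]
Choose $\varepsilon$ so small that the first term on the right is at most half
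of the left-hand side, and absorb it.
Then let $k\to\infty$ and use the boundedness of $\cM$ on $L_{q/2}$.
\end{proof}

\begin{remark}
With $2$ in place of $3/2$, the second inequality in \eqref{eq:weight} would
acquire a factor $\log(t/k)$ for large $t$, and the absorption would fail.
This is why the comparison has to be made below the energy exponent.
\end{remark}

\subsection{Sobolev spaces on $\Omega$}

The following facts are well known, since sufficiently flat bounded Reifenberg
domains are John domains and extension domains; see
\cite[Remark 3.3]{DKb} and \cite{Jones,LMS}.
A direct proof is in the Appendix.

\begin{lemma}\label{lem:sob}
Let $\Omega$ have diameter at most $K$ and satisfy Assumption \ref{ass}
$(\gamma)$ with $\gamma\le1/48$.
Let $t,m\in(1,\infty)$ and $1/m\ge1/t-1/d$.
\begin{enumerate}[$(a)$]
\item If $\phi\in W^1_{t,\mathrm{loc}}(\Omega)$ and $D\phi\in L_t(\Omega)$,
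then $\phi\in L_m(\Omega)$ and
\[
\|\phi-(\phi)_\Omega\|_{L_m(\Omega)}\le N(d,t,m,R_0,K)\|D\phi\|_t.
\]
\item $W^1_\infty(\Omega)$ is dense in $W^1_t(\Omega)$.
\end{enumerate}
\end{lemma}

\section{$L_\infty$ and comparison estimates}\label{S4}

In this section $H$ is either $\bR^d$ or a half space $\{x_1>a\}$, and
$A_0=A_0(x_1)$ satisfies \eqref{eq:ell}.
Let $Q$ be any ball that meets $H$.
We say that $(v,\pi)\in W^1_2(Q\cap H)^d\times L_2(Q\cap H)$ solves the
\emph{flat problem in $Q$} with data $\cG=(G,g)\in L_2(Q\cap H)$ if
$\Div v=g$ and
\begin{equation}\label{eq:model}
\int_{Q\cap H}(A_0Dv+\pi I-G):D\phi\,dx=0
\end{equation}
for every $\phi\in X(H)$ vanishing outside a compact subset of $Q$.
By \eqref{eq:convex}, functions in $X(H)$ belong to $W^1_2(Q\cap H)^d$.

\begin{lemma}\label{lem:lip}
If $(v,\pi)$ solves the flat problem in $Q$ with zero data, then $V=(Dv,\pi)$
satisfies
\[
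|V|\le N_0[V]_{1,Q}\quad\text{a.e.\ in }\tfrac12Q,
\qquad N_0=N_0(d,\delta)\ge1.
\]
\end{lemma}

\begin{proof}
Let $\sigma=A_0Dv+\pi I$, with columns $\sigma_\alpha$.
In the first two steps we assume that $Q=B_1$ and $0\in H$.

\emph{Step 1: tangential derivatives.}
Subtracting a constant from $v$, we have
$\|v\|_{W^1_2(B_1\cap H)}\le N\|V\|_2$ by \eqref{eq:convex}.
Let $\rho<1$, and let $\eta\in C_0^\infty(B_1)$ equal $1$ on $B_\rho$.
For any $\phi\in X(H)$, testing with $\eta\phi$ gives
\[
\int_H\big(A_0D(\eta v)+\eta\pi I\big):D\phi\,dx
=\int_H\big(A_0(v\otimes\nabla\eta):D\phi-(\sigma\nabla\eta)\cdot\phi\big)\,dx.
\]
Let $\Delta_h$ be the difference quotient with step $h$ in a direction $e_j$,
$j\ge2$.
It commutes with $A_0$ and preserves $X(H)$.
Replacing $\phi$ by $-\Delta_{-h}\phi$, we obtain
\begin{multline*}
\int_H\big(A_0D\Delta_h(\eta v)+\Delta_h(\eta\pi)I\big):D\phi\,dx\\
=\int_H\big(A_0\Delta_h(v\otimes\nabla\eta):D\phi
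+(\sigma\nabla\eta)\cdot\Delta_{-h}\phi\big)\,dx.
\end{multline*}
The right-hand side is bounded by $N\|V\|_2\|D\phi\|_2$, uniformly in $h$, so
it has the form $\int_HG:D\phi\,dx$ with $\|G\|_2\le N\|V\|_2$.
The same bound holds for
$\Div\Delta_h(\eta v)=\Delta_h(v\cdot\nabla\eta)$.
Applying Lemma \ref{lem:L2} in $H$ and letting $h\to0$, we get
\[
\|D_jV\|_{L_2(B_\rho\cap H)}\le N(d,\delta,\rho)\|V\|_2.
\]
As a limit of difference quotients, $(D_jv,D_j\pi)$ solves the flat problem in
$B_\rho$ with zero data. We can therefore iterate, and
\begin{equation}\label{eq:tan}
\|D_{x'}^kV\|_{L_2(B_{3/4}\cap H)}\le N\|V\|_2,\qquad 0\le k\le d.
\end{equation}

\emph{Step 2: boundedness.}
Put $Z=(D_2v,\dots,D_dv,\sigma_1)$. We have
\[
D_1D_jv=D_jD_1v,\qquad D_1\sigma_1=-\sum_{j\ge2}D_j\sigma_j.
\]
Thus the components of $Z$ and $D_1Z$ are linear combinations of those of $V$
and $D_{x'}V$, with bounded coefficients depending only on $x_1$.
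Let $\zeta\in C_0^\infty(B_{3/4})$ equal $1$ on $B_{1/2}$.
Integrating once in each positive coordinate direction, which does not leave
$H$, and using \eqref{eq:tan}, we find
\[
\|Z\|_{L_\infty(B_{1/2}\cap H)}\le\int_H|D_1D_2\cdots D_d(\zeta Z)|\,dx
\le N\|V\|_2.
\]
Moreover, $|V|\le N|Z|$.
Indeed, let $\xi=D_1v$.
From $\Div v=0$ and the definition of $\sigma_1$, we have $|\xi_1|\le N|Z|$
and $|A_0^{11}\xi+\pi e_1|\le N|Z|$.
Hence $|\pi|\le N(|Z|+|\xi|)$ and
\[
\delta|\xi|^2\le(A_0^{11}\xi+\pi e_1)\cdot\xi-\pi\xi_1
\le N|Z|\,|\xi|+N|Z|^2,
\]
which bounds $\xi$, and then $\pi$, by $N|Z|$.

\emph{Step 3: the $L_1$ average} (a standard argument).
Now let $Q$ be arbitrary.
By Step 2, translation, and scaling,
\[
|V(z)|\le N[V]_{2,B_\rho(z)}
\]
whenever $z\in H$ is a Lebesgue point of $V$ and $B_\rho(z)\subset Q$.
In particular, $V$ is bounded on $Q'=\frac34Q$.
Let $\tau(z)=\dist(z,\partial Q')$, and let $M<\infty$ be the essential
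supremum of $\tau^d|V|$ over $Q'$.
For $z\in Q'$ we have $|V|\le2^d\tau(z)^{-d}M$ a.e.\ in $B_{\tau(z)/2}(z)$.
Taking $\rho=\tau(z)/2$ above gives
$\tau(z)^{2d}|V(z)|^2\le NM\|V\|_{L_1(Q)}$.
Thus $M\le N\|V\|_{L_1(Q)}$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:comp}
If $(u,p)$ solves the flat problem in $Q$ with data $\cG$, then $U=(Du,p)$
satisfies
\begin{equation}\label{eq:comp}
\fint_{\frac12Q}\big(|U|-N_0[U]_{1,Q}\big)_+\,dx\le N(d,\delta)\,[\cG]_{r,Q}
\end{equation}
with $r=4/3$.
\end{proposition}

\begin{proof}
Write $T_0=T_{A_0,H}$.
Suppose that for some $r\in(1,2]$ we know that
\begin{equation}\label{eq:T0}
\|T_0\cG\|_r\le N(d,\delta)\|\cG\|_r
\quad\text{for all }\cG\in L_2(H)\cap L_r(H).
\end{equation}
Then \eqref{eq:comp} holds with this $r$.
Indeed, $W=T_0(\cG\chi_{Q\cap H})$ satisfies
$[W]_{1,Q}\le[W]_{r,Q}\le N[\cG]_{r,Q}$.
Lemma \ref{lem:lip} applies to $V=U-W$ and gives
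\[
|U|\le|W|+N_0[U]_{1,Q}+N_0[W]_{1,Q}\quad\text{in }\tfrac12Q,
\]
from which \eqref{eq:comp} follows.

By Lemma \ref{lem:L2}, \eqref{eq:T0} holds for $r=2$, and hence so does
\eqref{eq:comp}.
We use this for $U=T_0\cG$, where $\cG\in L_2(H)\cap L_4(H)$, and $Q=2B$.
It shows that \eqref{eq:hyp} holds for all balls $B$ centered in $H$, with
$\kappa=4^dN_0$ and $h=N|\cG|$, even without the term containing
$\varepsilon$.
Lemma \ref{lem:level} with $q=4$ and $\rho_0\to\infty$ yields
$\|T_0\cG\|_4\le N\|\cG\|_4$.
The same is true for $T_0^*=T_{A_0^*,H}$.
By duality, \eqref{eq:T0} holds for $r=4/3$.
\end{proof}

\section{$L_q$-estimates}\label{S5}

\begin{proposition}\label{prop:Lq}
Let $q\in(1,\infty)$ and $\operatorname{diam}\Omega\le K$.
There is $\gamma=\gamma(d,\delta,q)\in(0,1/48]$ such that Assumption
\ref{ass} $(\gamma)$ implies
\[
\|T_{A,\Omega}\cF\|_q\le N(d,\delta,q,R_0,K)\|\cF\|_q
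\quad\text{for all }\cF\in L_2(\Omega)\cap L_q(\Omega).
\]
\end{proposition}

\begin{proof}
Since $A^*$ satisfies the same assumptions as $A$, Lemma \ref{lem:L2} and
duality reduce the proof to the case $q>2$.
Let $\cF=(F,g)$ and $U=(Du,p)=T_{A,\Omega}\cF$.
We verify \eqref{eq:hyp} for $B=B_\rho(x)$, where $x\in\Omega$ and
$\rho\le R_0/6$.

If $2B\subset\Omega$, let $Q=2B$.
Otherwise, pick $x_0\in\partial\Omega\cap2B$ and let $Q=B_{6\rho}(x_0)$.
Use the coordinates and the matrix $A_0$ that Assumption \ref{ass} attaches to
$Q$, so that $Q=B_R$.
Take $H=\bR^d$ in the first case and $H=\{y_1>\gamma R\}$ in the second, and
put $\Sigma=(Q\cap\Omega)\setminus H$.
In both cases,
\begin{equation}\label{eq:geom}
B\subset\tfrac12Q,\qquad Q\subset8B,\qquad Q\cap H\subset\Omega,\qquad
|\Sigma|\le N\gamma|Q|.
\end{equation}

We claim that $(u,p)$ solves the flat problem in $Q$ with data $\cG=(G,g)$,
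where
\[
G(y)=F(y)+(A_0-A)Du(y)-\sigma(y^*)P,\qquad
\sigma=(ADu+pI-F)\chi_\Sigma.
\]
Here $y^*=(2\gamma R-y_1,y')$ and $P=\operatorname{diag}(-1,1,\dots,1)$.
In the first case $\sigma=0$, and the claim is clear.
In the second case, let $\phi$ be a test function for \eqref{eq:model}, and
extend it to $\bR^d$ by $\phi(y^*)=\phi(y)$.
Since $|y^*|\le|y|$ for $y\in H$, the extension is a $W^1_2$ function
supported in $Q$, and $D\phi(y^*)=D\phi(y)P$.
We insert it in \eqref{eq:L2} and change variables in the integral over
$\Sigma$. This gives
\[
\int_{Q\cap H}\big(ADu+pI-F+\sigma(y^*)P\big):D\phi\,dy=0,
\]
which is the claim.

By \eqref{eq:osc}, the boundedness of $A$, and \eqref{eq:geom},
\[
[A-A_0]_{12,Q}+[\chi_\Sigma]_{12,Q}\le N\gamma^{1/12}.
\]
H\"older's inequality with $\frac34=\frac1{12}+\frac23$ therefore yields
\[
[\cG\chi_H]_{4/3,Q}+[U\chi_\Sigma]_{1,Q}
\le N\gamma^{1/12}[U]_{3/2,Q}+N[\cF]_{2,Q}.
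\]
We apply Proposition \ref{prop:comp} on $B\cap H$, and the bound for
$U\chi_\Sigma$ on $B\setminus H$.
With $\kappa=4^dN_0$ and $N=N(d,\delta)$, the result is
\[
\fint_B\big(|U|-\kappa[U]_{3/2,8B}\big)_+\,dx
\le N\gamma^{1/12}[U]_{3/2,8B}+N[\cF]_{2,8B}.
\]
Choose $\gamma$ so that $N\gamma^{1/12}\le\varepsilon(d,q,\kappa)$.
Lemmas \ref{lem:level} and \ref{lem:L2} then give
\[
\|U\|_q\le N\|\cF\|_q+NR_0^{d/q-d/2}\|\cF\|_2
\le N\big(1+(K/R_0)^{d/2-d/q}\big)\|\cF\|_q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\gamma$ so that Proposition \ref{prop:Lq} holds for both $q$ and $q'$.

The condition on $q_1$ means that $1/q_1'\ge1/q'-1/d$.
Since $(f)_\Omega=0$, Lemma \ref{lem:sob}\,$(a)$ gives
\[
\Big|\int_\Omega f\cdot\phi\,dx\Big|\le N\|f\|_{q_1}\|D\phi\|_{q'}
\quad\text{for }\phi\in W^1_{q'}(\Omega)^d.
\]
By the Hahn--Banach theorem, the right-hand side of \eqref{eq:weak} equals
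$\int_\Omega F_0:D\phi\,dx$ for some $F_0$ with
$\|F_0\|_q\le N\|f\|_{q_1}$.
Replacing $F$ by $F+F_0$, we may assume that $f=0$.

\emph{Existence.}
Choose bounded $\cF_k$ converging to $(F,g)$ in $L_q(\Omega)$, and let
$(Du_k,p_k)=T_{A,\Omega}\cF_k$.
By Proposition \ref{prop:Lq} and Lemma \ref{lem:sob}\,$(a)$, we can normalize
$(u_k)_\Omega=0$, and then $(u_k,p_k)$ is a Cauchy sequence in
$\tilde W^1_q(\Omega)^d\times L_q(\Omega)$.
Its limit satisfies \eqref{eq:main} and $\Div u=g$.
It satisfies \eqref{eq:weak} for $\phi\in W^1_\infty(\Omega)^d$, and hence for
all $\phi\in W^1_{q'}(\Omega)^d$ by Lemma \ref{lem:sob}\,$(b)$.

\emph{Uniqueness.}
Let $(u,p)\in\tilde W^1_q(\Omega)^d\times L_q(\Omega)$ be a solution with zero
data.
By the existence part, the problem for $A^*$ with arbitrary data
$(F',g')\in L_{q'}(\Omega)$ has a solution in
$W^1_{q'}(\Omega)^d\times L_{q'}(\Omega)$.
Testing as in \eqref{eq:dual} gives $\int_\Omega(F':Du+g'p)\,dx=0$.
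Thus $Du=0$ and $p=0$, and $u=0$ because $(u)_\Omega=0$.
\end{proof}

\section{Appendix: Poincar\'e inequality and density}

The argument below is a variant of the usual telescoping of averages; compare
\cite{HK}.

\begin{proof}[Proof of Lemma \ref{lem:sob}]
Let $\varrho(y)=\dist(y,\bR^d\setminus\Omega)$, $x\in\Omega$, and
$0<r\le r_0:=R_0/3$. We need two consequences of \eqref{eq:flat}.

First, \emph{there is $z\in B_{5r/6}(x)$ with $\varrho(z)\ge r/3$.}
If $\varrho(x)\ge r/3$, take $z=x$.
Otherwise, pick $x_0\in\partial\Omega\cap B_{r/3}(x)$ and take
$z=\frac r2e_1$ in the coordinates attached to $B_r(x_0)$.

Second, \emph{some convex open set $C\subset\Omega_r(x)$ contains
$B_r(x)\cap\{\varrho>r/8\}$.}
If $B_r(x)\subset\Omega$, take $C=B_r(x)$.
Otherwise, pick $x_0\in\partial\Omega\cap B_r(x)$ and take
$C=B_r(x)\cap\{y_1>r/16\}$ in the coordinates attached to $B_{3r}(x_0)$.
Since $3\gamma r\le r/16$, we have $C\subset\Omega$.
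For the same reason, if $y\in B_r(x)\setminus C$, then
$y-\frac r8e_1\notin\Omega$, so $\varrho(y)\le r/8$.

Now define
\[
\phi_r(x)=\int_\Omega k_r(x,y)\phi(y)\,dy,\qquad
k_r(x,y)=\frac{(r-|x-y|)_+}{c_r(x)}\,\chi_{\{\varrho>r/4\}}(y),
\]
where $c_r(x)$ is chosen so that $\int k_r(x,y)\,dy=1$.
Integrating over $B_{r/12}(z)\subset C$ shows that $c_r\ge r^{d+1}/N$.
Hence $\phi_r$ is Lipschitz, $k_r+r|D_xk_r|\le Nr^{-d}$, and
$\phi_r\to\phi$ at Lebesgue points as $r\to0$.
For $\bar x\in\Omega_{r/2}(x)$, the kernels $k_r(x,\cdot)$,
$D_xk_r(x,\cdot)$, and $k_{r/2}(\bar x,\cdot)$ vanish a.e.\ outside $C$.
Subtracting $(\phi)_C$ from $\phi$ and using \eqref{eq:convex} in $L_1(C)$, we
get
\begin{equation}\label{eq:step}
|\phi_r(x)-\phi_{r/2}(\bar x)|+r|D\phi_r(x)|
\le Nr^{1-d}\int_{\Omega_r(x)}|D\phi|\,dy.
\end{equation}
Summing this with $\bar x=x$ over the radii $2^{-j}r$ gives, for a.e.\ $x$,
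\begin{equation}\label{eq:riesz}
|\phi(x)-\phi_r(x)|\le N\int_{\Omega_r(x)}\frac{|D\phi(y)|}{|x-y|^{d-1}}\,dy.
\end{equation}

$(a)$ By \eqref{eq:step}, the oscillation of $\phi_{r_0/2}$ on each set
$\Omega_{r_0/2}(x)$ is at most $Nr_0^{1-d}\|D\phi\|_1$.
At most $N(d,R_0,K)$ of these sets suffice to cover $\Omega$, and
$\phi_{r_0/2}(\Omega)$ is an interval because $\Omega$ is connected.
So the oscillation of $\phi_{r_0/2}$ on $\Omega$ is at most $N\|D\phi\|_1$.
By the Hardy--Littlewood--Sobolev theorem \cite[Chapter V]{Stein} and
H\"older's inequality, convolution with $|x|^{1-d}$ maps $L_t(\Omega)$ to
$L_m(\Omega)$ with norm at most $N(d,t,m,K)$.
Together with \eqref{eq:riesz} for $r=r_0/2$, this proves $(a)$.

$(b)$ Young's inequality, \eqref{eq:step}, and \eqref{eq:riesz} give
\[
\|D\phi_r\|_t\le N\|D\phi\|_t,\qquad \|\phi-\phi_r\|_t\le Nr\|D\phi\|_t.
\]
Thus $\phi_r\in W^1_\infty(\Omega)$ converges to $\phi$ weakly in
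$W^1_t(\Omega)$ as $r\to0$.
Since a weakly dense subspace is dense, $(b)$ follows.
\end{proof}

\end{document}
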